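\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Lb}{\overline{L}}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Collapsing a pre-lamination onto a foliated plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A foliation of the plane, possibly with prong singularities, induces a pre-lamination of its circle at infinity. Bonatti and Marty characterized the pre-laminations obtained in this way, and showed that they determine the foliation. We give a short proof of their theorem, for regular and singular foliations at once, which avoids the classification of leaf spaces. The foliation is obtained by collapsing the complementary regions of the pre-lamination. The conjugacy between two such foliations is an isometry along the leaves, for suitably chosen lengths.
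\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the question}

Foliations of the plane can be studied through their leaf spaces, as Kaplan did \cite{Kap40,Kap41}, or from infinity. Mather \cite{Mat82} and Bonatti \cite{Bon23} attached to a foliation $\FF$ of the plane a circle, which compactifies the plane into a disc and on which the ends of the leaves land. Recording the two endpoints of every leaf gives a family $L_\FF$ of pairwise non-crossing pairs of points of the circle, the \emph{end pre-lamination} of $\FF$.

\begin{question}\label{q.main}
How does one recognize an end pre-lamination, and does it determine the foliation?
\end{question}

Barthelm\'e, Bonatti and Mann \cite{BBM24} settled the analogous question for two transverse foliations, where a point of the plane can be recovered from two crossing leaves. Question~\ref{q.main} itself was answered by Bonatti and Marty \cite{BM25}. They turn the pre-lamination into a non-Hausdorff $1$-manifold with ordered branchings, realize this manifold as a leaf space, and then identify the circle at infinity of the resulting foliation. In the regular case, realization and uniqueness come from Kaplan's classification. In the singular case they first extend that classification, by means of a universal singular leaf space and of a universal foliation built from ramified covers and surgeries.

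The purpose of this paper is to prove the same result directly in the disc.

\subsection{Statement of the result: the non-singular case}

Let $D$ be the open unit disc, with closure $\Db$ and boundary $S^1$. We draw the leaves of a pre-lamination $L$ as open Euclidean chords. The components of the complement of the leaves in $D$ are the \emph{complementary regions}, and the chords bounding a region are its \emph{edges}. A \emph{shell} is a region with non-empty interior which has exactly one edge outside $L$, called its \emph{root}.

\begin{maintheorem}[Bonatti--Marty]\label{t.A}
Consider a pre-lamination $L$ with a dense set of endpoints, each of which belongs to at most countably many leaves. The following are equivalent:
\begin{enumerate}
\item $L=L_\FF$ for some non-singular foliation $\FF$ of $D$;
\item all complementary regions are shells, and whenever distinct shells converge to a chord, so do their roots.
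\end{enumerate}
Any two such foliations are conjugate by a homeomorphism of $\Db$ that fixes $S^1$ pointwise.
\end{maintheorem}

\subsection{Statement of the result: the general (singular) case}

A \emph{$pA$-foliation} may have $k$-prong singularities with $k\geq3$, no two of them joined by a separatrix. Singularities produce a second kind of region: a \emph{star} is a finite ideal polygon all of whose edges are leaves. We keep the terminology of \cite{BM25}.
\begin{itemize}
\item $L$ is a \emph{shell/star pre-lamination} if each complementary region is a shell or a star, and no leaf is an edge of two stars.
\item $L$ has \emph{no bad accumulation} if, whenever distinct shells converge to a chord, so do their roots, and whenever distinct stars converge to a chord, so do two adjacent edges of each.
\end{itemize}

\begin{maintheorem}[Bonatti--Marty]\label{t.B}
Consider a pre-lamination $L$ with a dense set of endpoints, each of which belongs to at most countably many leaves. The following are equivalent:
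\begin{enumerate}
\item $L=L_\FF$ for some $pA$-foliation $\FF$ of $D$;
\item $L$ is a shell/star pre-lamination with no bad accumulation.
\end{enumerate}
Any two such foliations are conjugate by a homeomorphism of $\Db$ that fixes $S^1$ pointwise. Their singular points are in bijection with the stars of $L$.
\end{maintheorem}

Theorem~\ref{t.A} is the case of Theorem~\ref{t.B} without stars. We prove Theorem~\ref{t.B} in three steps.

\emph{Necessity} (Proposition~\ref{p.necessary}). A region which does not come from a singularity yields a partition of $D$ into open sets, one for each edge that is not a leaf. As $D$ is connected, the region is a shell.

\emph{Existence} (Theorem~\ref{t.existence}). We fill every region with segments, plus one polygon in each star, and collapse them. Since there is no bad accumulation, these sets are small, and the quotient is a disc by Moore's theorem. The collapse matches edges by affine maps whose distances to the identity are locally summable. The product of these maps gives the foliation charts.

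\emph{Uniqueness} (Theorem~\ref{t.uniqueness}). Given two foliations with the same end pre-lamination, we cover them by matching flow boxes. Summing one function per box gives the same finite length to corresponding leaves, and the conjugacy is the isometry between them.

\paragraph{Earlier work.}
Collapsing the complementary regions of a geodesic lamination is a classical idea of Thurston for surfaces, see \cite{CB88}. For \emph{pairs} of laminations, Moore's theorem was used in this way by Frankel and by Baik, Jung and Kim (see the introduction of \cite{BBM24}), and by Sagman and \v{S}ari\'c \cite{SS26}; see also \cite{FL25}. There the second lamination supplies the transverse direction, which we have to construct. Our product of affine maps is modeled on Thurston's earthquakes \cite{Thu86}, and parametrizing a family of curves by an auxiliary length goes back to Whitney \cite{Whi33}. Three observations are taken from \cite{BM25} and proved again below: thin regions have two long edges, the leaves crossing a short segment form an interval, and transversals forbid bad accumulations. No result of \cite{BM25} or of Kaplan is assumed. We do not address the other results of \cite{BM25}, on abstract leaf spaces and on completions.

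\section{Preliminary notions}

This section lists the classical facts that we use, and recalls the end pre-lamination.

\subsection{Plane topology}

We use freely the Jordan--Schoenflies theorem and invariance of domain. We also need the following.

\begin{theorem}[Moore \cite{Moo25}, see {\cite[Theorem 1.1]{Tim10}}]\label{t.Moore}
Let $\sim$ be an equivalence relation on $S^2$, closed in $S^2\times S^2$, with at least two classes. If every class is connected and has connected complement, then $S^2/{\sim}$ is homeomorphic to $S^2$.
\end{theorem}

\subsection{Singular foliations: terminology}

Foliations are topological. The \emph{$k$-prong model} consists of $k$ copies of $]-1,1[\times[0,1[$, foliated horizontally and indexed by $\ZZ/k\ZZ$, where for $x\geq0$ the point $(x,0)$ of each copy is glued to the point $(-x,0)$ of the next one. For $k=2$ this is an ordinary foliation chart, and for $k\geq3$ it describes a singular point.

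Let $\FF$ be a $pA$-foliation of $D$. A \emph{singular leaf} consists of a singular point and its separatrices. A \emph{face} consists of a singular point and two successive separatrices, and its \emph{free side} is the side containing no other separatrix of that point. We call \emph{line} a non-singular leaf or a face. Both sides of a non-singular leaf are said to be free. A \emph{transversal} is a compact arc which avoids $\Sing(\FF)$ and is topologically transverse to $\FF$.

The Poincar\'e--Bendixson argument and the Euler--Poincar\'e index formula give two standard facts (see \cite{HR57} and \cite[Expos\'e 5]{FLP79}):
\begin{itemize}
\item non-singular leaves are properly embedded copies of $\RR$, and each separatrix, with its singular point, is a properly embedded ray;
\item a transversal meets each leaf, singular or not, at most once.
\end{itemize}

\subsection{The circle at infinity}

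\begin{definition}\label{d.adapted}
A $pA$-foliation of $D$ is \emph{adapted} if
\begin{enumerate}
\item every end of a leaf converges to a point of $S^1$;
\item each point of $S^1$ is the limit of at most countably many ends;
\item each non-empty open arc of $S^1$ contains the limits of uncountably many ends.
\end{enumerate}
\end{definition}

By \cite{Mat82,Bon23}, every $pA$-foliation of the plane is conjugate to an adapted one, and the conjugacy is unique up to a homeomorphism of $\Db$. This defines the circle at infinity, and we need it for nothing else. In Theorems~\ref{t.A} and~\ref{t.B}, the equality $L=L_\FF$ means that $\FF$ is adapted and that $L$ is the set of the chords $\ell_f$ defined in the next lemma.

\begin{lemma}\label{l.dictionary}
Let $\FF$ be adapted.
\begin{enumerate}
\item The ends of a leaf have distinct limits, and distinct lines have distinct pairs of limits. We write $\ell_f$ for the chord joining the limits of a line $f$.
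\item Match the sides of $f$ (the components of $D\setminus f$) with those of $\ell_f$ according to the open arc of $S^1$ that they border. If $g\neq f$ is a line, then $\ell_g$ lies on one side of $\ell_f$, and $g$ lies in the closure of the matching side of $f$. Sides of lines which border disjoint arcs are disjoint.
\item Let $\sigma$ be a transversal from a line $f$ to a line $g$. If a line $k$ passes through an interior point of $\sigma$, then $\ell_k$ separates $\ell_f$ from $\ell_g$. Conversely, if $\ell_k$ separates $\ell_f$ from $\ell_g$, then $k$ meets $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If item 1 failed, there would be a Jordan curve made of pieces of leaves and of one or two points of $S^1$. It would enclose uncountably many leaves, all ending at these points.

Two lines never cross, so $g$ lies in the closure of one side of $f$, and its limits lie in the closure of the corresponding arc. Now let $H$ and $H'$ be sides of $f$ and $g$ which border disjoint arcs. Then $H$ misses $g$, so it lies in one side of $g$, and that side is not $H'$. This gives item 2.

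In item 3, if $k$ passes through an interior point of $\sigma$, then $\sigma$ crosses $k$ exactly once, so its endpoints lie on different sides of $k$. Both claims now follow from item 2.
\end{proof}

\section{Pre-laminations of the circle}

We describe the complementary regions, and then check that the conditions of Theorem~\ref{t.B} are necessary.

\subsection{Definitions}

A \emph{pre-lamination} $L$ is a set of pairwise disjoint open chords of $D$, its \emph{leaves}. We always assume that their endpoints are dense in $S^1$. Let $\Lb\supset L$ be the set of chords which are limits of leaves. These chords are pairwise disjoint, and their union is closed in $D$. On each of its sides, a chord of $\Lb$ either is accumulated by leaves or bounds a component of the complement of $\Lb$. A chord of $\Lb\setminus L$ is accumulated on at least one side.

Hence there are two types of complementary regions. The first is a chord of $\Lb\setminus L$ accumulated on both sides. The second is a component of the complement of $\Lb$, together with its edges that are not leaves. The closure of a region of the second type is the convex hull of a closed subset of $S^1$, its set of \emph{vertices}, which contains no arc by density. There are countably many such regions. Two of them share at most one edge, and a shared edge is a leaf. We say that a set is \emph{beyond} an edge if it lies on the side of that edge opposite to the region.

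\begin{definition}\label{d.facing}
Two edges of a region \emph{face each other} if they are the root and another edge of a shell, or two adjacent edges of a star. The \emph{width} between two disjoint chords is the total length of the two arcs of $S^1$ (possibly points) that lie between them.
\end{definition}

Assume that $L$ is a shell/star pre-lamination. A side of a leaf $\ell$ is \emph{free} if $\ell$ does not bound a star on that side. Once a free side is chosen, we define a chord $\ell^+$ as follows. If $\ell$ bounds a shell on that side, $\ell^+$ is its root. Otherwise $\ell^+=\ell$, and ``beyond $\ell^+$'' refers to the chosen side. In both cases $\ell^+$ is accumulated by leaves lying beyond it.

\subsection{Limits of complementary regions}\label{s.limits}

Let $\Delta_n$ be distinct shells or stars whose closures converge in the Hausdorff topology. Their areas tend to $0$, so the limit is a point of $S^1$ or a closed chord $[a,b]$. In the second case the vertices of $\Delta_n$ form two clusters, tending to $a$ and to $b$. For large $n$ exactly two edges join these clusters; we call them the \emph{long edges}. They converge to $[a,b]$, the width between them tends to $0$, and the other edges become uniformly short.

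Thus a shell/star pre-lamination has no bad accumulation if and only if, \emph{in every such sequence, the long edges eventually face each other}.

\subsection{Induced pre-laminations: the conditions are necessary}

In this subsection $\FF$ is an adapted $pA$-foliation and $L=L_\FF$.

\begin{proposition}\label{p.necessary}
$L$ is a shell/star pre-lamination with no bad accumulation, and its stars are in bijection with the singular leaves of $\FF$.
\end{proposition}

No leaf of $L$ separates two edges of a region. So Lemma~\ref{l.dictionary} gives:
\begin{equation}\label{e.star}
\text{no transversal joins two lines whose chords are edges of the same region.}
\end{equation}

\begin{lemma}\label{l.shell}
The chords of the faces of a singular leaf bound a star. Every other complementary region is a shell.
\end{lemma}

\begin{proof}
The chords of the faces bound an ideal polygon. Any other line lies on the free side of a face, so its chord misses the polygon, which is therefore a star.

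Let $\Delta$ be a region not of this form. If $\Delta$ is a single chord, we give it two edges, one for each side. Call \emph{edge line} a line whose chord is an edge of $\Delta$. Edge lines are pairwise disjoint, since otherwise $\Delta$ would share two edges with the star of a singular leaf. Similarly, the side of an edge line turned toward $\Delta$ is free.

For each edge $\gamma$, consider the lines whose chords are equal to $\gamma$ or beyond it, and let $W_\gamma$ be the union of their sides turned away from $\Delta$. If $\gamma=\ell_f$, this is just a side of $f$. If $\gamma\notin L$, then $W_\gamma$ contains every line whose chord is beyond $\gamma$, because leaves accumulate on $\gamma$. By Lemma~\ref{l.dictionary}, the non-empty open sets $W_\gamma$ and the edge lines form a partition of $D$.

Let $q$ be a point of an edge line $f$. On the side of $f$ turned toward $\Delta$, the point $q$ has a neighborhood $N\simeq{]-1,1[}\times[0,1[$ taken from a prong model, with its bottom on $f$. By \eqref{e.star}, the connected set $N\setminus f$ meets no edge line, so it lies in a single $W_\gamma$. This edge $\gamma$ is not a leaf. Indeed, if $\gamma=\ell_g$, then $q\in\partial W_\gamma=g$, so $g=f$, whereas $N\setminus f$ is on the other side of $f$. The edge $\gamma$ is locally constant in $q$, so we may denote it by $\gamma(f)$.

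It follows that the sets
\[
W_\gamma\ \cup\bigcup_{\gamma(f)=\gamma}\big(f\cup W_{\ell_f}\big),
\]
where $\gamma$ ranges over the edges not in $L$, are open and partition $D$. Hence there is exactly one such edge. In particular $\Delta$ is not a single chord, and it is a shell.
\end{proof}

Distinct singular leaves have distinct faces, so $L$ is a shell/star pre-lamination, and the free sides of a line $f$ match the free sides of $\ell_f$.

\begin{lemma}\label{l.transversal}
Let $\sigma$ be a transversal which starts on a line $f$ and enters a free side of $f$. Every leaf of $L$ beyond $\ell_f^+$ and close enough to $\ell_f^+$ is the chord of a line meeting $\sigma$.
\end{lemma}

\begin{proof}
Shorten $\sigma$ so that it ends on a non-singular leaf $g$. The chord $\ell_g$ is beyond $\ell_f^+$. This is clear if $\ell_f^+=\ell_f$. Otherwise $\ell_f^+$ is the root $\gamma(f)$, and we have just seen that a short $\sigma$ ends in $W_{\gamma(f)}$. So the leaves in the statement separate $\ell_f$ from $\ell_g$, and Lemma~\ref{l.dictionary} applies.
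\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.necessary}]
It remains to exclude a sequence of distinct regions $\Delta_n$ converging to a chord $\gamma$, whose long edges do not face each other. These long edges are leaves. After extraction, all the $\Delta_n$ lie on the same side of $\gamma$. Then $\gamma=\ell_f^+$ for some line $f$, with the $\Delta_n$ beyond it: take $\ell_f=\gamma$ if $\gamma$ is a leaf, and otherwise any other edge of the shell with root $\gamma$.

By Lemma~\ref{l.transversal}, for large $n$ the lines of the two long edges meet a common transversal. By \eqref{e.star} they meet it at the same point, so they are faces sharing a separatrix. Thus $\Delta_n$ is a star and its long edges are adjacent, a contradiction.
\end{proof}

\section{From pre-lamination to foliation}

Throughout this section, $L$ satisfies the hypotheses and condition 2 of Theorem~\ref{t.B}. Our aim is the following.

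\begin{theorem}\label{t.existence}
There are a continuous surjection $\pi\colon\Db\to\Db$, equal to the identity on $S^1$, and an adapted $pA$-foliation $\FF$ whose lines are the sets $\pi(\ell)$, $\ell\in L$. In particular $L_\FF=L$.
\end{theorem}

\subsection{Ties}

We partition the closure of each region into compact convex sets, called \emph{ties}.

\emph{Shells.} The boundary of a shell consists of the closed root $[a,b]$ and of a convex arc $\beta$ from $a$ to $b$. Parametrize both by $[0,1]$ at constant speed. The ties are the segments joining points with the same parameter. They are disjoint by convexity. They fill the closed shell, since they define a map from a square whose boundary goes once around the shell.

\emph{Stars.} Let $a_1,\dots,a_k$ be the vertices in cyclic order. Let $\delta>0$ be the least diameter of a set consisting of all the vertices but one. Every edge has an endpoint in such a set, so we can choose points $b_i\in{]a_i,a_{i+1}[}$ whose convex hull has diameter at most $2\delta$. This hull is a tie, the \emph{center} of the star. The other ties fill the triangles $b_{i-1}a_ib_i$: they are the segments parallel to $[b_{i-1},b_i]$, and the points $a_i$.

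\begin{lemma}\label{l.ties}
Let $\gamma,\gamma'$ be facing edges of a region $\Delta$, and let $w$ be the width between them.
\begin{enumerate}
\item All the ties of $\Delta$ have diameter at most $2w$.
\item The ties that are segments induce an affine bijection between a segment of $\gamma$ and a segment of $\gamma'$. These two segments contain all the points of $\gamma$ and $\gamma'$ at distance more than $3w$ from the endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Delta$ is a shell with root $\gamma={]a,b[}$. The two arcs of $\beta\setminus\gamma'$ have total length at most $w$. Since $\gamma$ is shorter than $\beta$, so do the two parts of $\gamma$ tied to them. A tie issued from these arcs therefore has both ends within $w$ of $a$, or both within $w$ of $b$, and its length is at most $2w$. The remaining ties map $\gamma'$ affinely into $\gamma$. Their length is a convex function on $\gamma'$, so it obeys the same bound.

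Suppose that $\Delta$ is a star, and that $\gamma,\gamma'$ meet at $a_i$. The other vertices lie on an arc of length $w$, so $\delta\leq w$. No tie has larger diameter than the center, which proves item 1. The ties map $]a_i,b_{i-1}[$ affinely onto $]a_i,b_i[$. The center contains a point of a third edge, which is within $w$ of $a_{i-1}$ and of $a_{i+1}$. Hence $b_{i-1}$ is within $3w$ of $a_{i-1}$, and $b_i$ is within $3w$ of $a_{i+1}$.
\end{proof}

\subsection{Collapsing the ties}

We call \emph{core} a tie of a star, a point of $S^1$, or a point of a leaf which bounds no star. Distinct cores are disjoint, because no leaf bounds two stars. The points of $\Db$ outside the cores are the points of the shells (roots included), and each of them lies on exactly one tie. That tie meets the cores only at its end on $\beta$. Therefore $\Db$ is partitioned into \emph{classes}, each consisting of one core and of the shell ties that end on it.

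\begin{lemma}\label{l.collapse}
There is a continuous surjection $\pi\colon\Db\to\Db$, equal to the identity on $S^1$, whose fibers are the classes.
\end{lemma}

\begin{proof}
For every $\varepsilon>0$, only finitely many regions contain a tie of diameter larger than $\varepsilon$. Otherwise, a sequence of distinct such regions would converge to a chord. By Section~\ref{s.limits} their long edges would eventually face each other, with width tending to $0$, against Lemma~\ref{l.ties}.

On $S^2=\RR^2\cup\{\infty\}$, let $R$ be the relation of being equal or of lying in a common tie. The ties of a single region define a closed relation, so $R$ is closed by the previous paragraph. Declare the points outside $\Db$ to be classes. Two points are in the same class exactly when they are related by $R\circ R\circ R$. This relation is closed, since $S^2$ is compact.

A class whose core is a point is compact and star-shaped about that point. Any other class is a segment or a convex polygon, to which finitely many disjoint segments are attached by one end. In both cases the class and its complement are connected. By Theorem~\ref{t.Moore}, the quotient is a sphere.

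Each class meets $S^1$ at most once, so $S^1$ embeds in the quotient as a Jordan curve. The complement of this curve is the disjoint union of two non-empty open sets: the image of $S^2\setminus\Db$, and the image of the classes of $\Db$ that miss $S^1$. These are therefore its two Jordan domains. By Schoenflies' theorem, the image of $\Db$ can be identified with $\Db$ so that the quotient map is the identity on $S^1$.
\end{proof}

The map $\pi$ is injective on the closure of each leaf, and $D=\bigcup_{\ell\in L}\pi(\ell)$. Two distinct leaves have disjoint images unless they are edges of the same star. The edges of a star with vertices $a_1,\dots,a_k$ are sent onto $k$ arcs, which join the image of the center to the points $a_i$ and are otherwise disjoint. We call the image of a center a \emph{singular point}.

We thus obtain a partition $\FF$ of $D$ into the images of the leaves bounding no star, and one $k$-pod for each star. It remains to find charts for $\FF$.

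\subsection{Half-boxes}

\begin{lemma}\label{l.halfbox}
Let $\ell$ be a leaf with a chosen free side, and let $I\subset\ell$ be a compact segment. There are leaves $\ell_t$, $0<t<1$, on that side of $\ell_0=\ell$, and a continuous map $\Psi\colon I\times[0,1[\to D$ such that:
\begin{enumerate}
\item $\Psi(\cdot,0)=\pi|_I$;
\item for $t>0$, the map $\Psi(\cdot,t)$ is injective, takes values in $\pi(\ell_t)$, and avoids the singular points;
\item $\ell_t$ separates $\ell_{t'}$ from $\ell_{t''}$ whenever $t'<t<t''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotate the disc so that $\gamma_0=\ell^+$ is horizontal, with the leaves beyond it lying above it. If $\gamma_0\neq\ell$, the ties carry $I$ affinely onto a segment of $\gamma_0$ with the same image under $\pi$. So in all cases we may regard $I$ as a segment of $\gamma_0$, and identify it with an interval of abscissae. Fix a slightly larger compact segment $J\subset\gamma_0$, containing $I$ in its interior.

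Let $\sigma$ be a vertical segment going up from the midpoint of $\gamma_0$ to a nearby leaf, and let $\eta$ be the width between that leaf and $\gamma_0$. We will take $\eta$ small. Parametrize $\sigma$ by height, starting from $0$, and let $C\subset\sigma$ be the compact set of points lying on chords of $\Lb$. The chord $\gamma_c$ through $c\in C$ depends continuously on $c$, and its endpoints are within $\eta$ of those of $\gamma_0$. For $s\in J$, we write $\gamma_c(s)$ for its point of abscissa $s$.

Each component $]c_n^-,c_n^+[$ of $\sigma\setminus C$ crosses a region $\Delta_n$, from the edge $\gamma_{c_n^-}$ to the edge $\gamma_{c_n^+}$. If $\eta$ is small enough, these two edges face each other for every $n$. Otherwise, letting $\eta$ tend to $0$ would produce a bad accumulation on $\gamma_0$. Their widths $w_n$ measure non-overlapping arcs of $S^1$, so
\[
\sum_n w_n\leq\eta .
\]

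\emph{The horizontal coordinate.} By Lemma~\ref{l.ties}, for small $\eta$ and all $s\in J$, a tie joins $\gamma_{c_n^-}(s)$ to $\gamma_{c_n^+}(g_n(s))$, where $g_n(s)=\lambda_ns+\mu_n$ satisfies $|g_n(s)-s|\leq2w_n$ on $J$. Hence $|\lambda_n-1|+|\mu_n|\leq Kw_n$, with $K$ depending only on $J$. We compose the maps $g_n$ in their order along $\sigma$, by setting for $c\in C$
\[
A(c)=\prod_{c_n^+\leq c}\lambda_n,
\qquad
G_c(s)=A(c)\Big(s+\sum_{c_n^+\leq c}\frac{\mu_n}{A(c_n^+)}\Big).
\]
The product and the sum converge uniformly, and each condition $c_n^+\leq c$ is locally constant on $C$. So $G_c$ is continuous in $c$. Moreover $G_0$ is the identity, and
\[
G_{c_n^+}=g_n\circ G_{c_n^-}.
\]
For small $\eta$, all the $G_c$ are close to the identity, so that $G_c(I)\subset J$. The continuous map
\[
\psi(s,c)=\pi\big(\gamma_c(G_c(s))\big),\qquad (s,c)\in I\times C,
\]
then satisfies $\psi(s,c_n^-)=\psi(s,c_n^+)$.

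\emph{The vertical coordinate.} If two intervals $[c_n^-,c_n^+]$ share an endpoint, the chord through it is a leaf. A shell is crossed through its root, and two stars are never adjacent. So a chain of consecutive intervals has at most three members (shell, star, shell). No chain contains $0$, since $\gamma_0$ is accumulated from above. Collapsing each maximal chain to a point thus turns $\sigma$ into an arc, which we identify with $[0,1]$. The set $C$ projects onto this arc, and $\psi$ descends to a continuous map $\Psi$ on $I\times[0,1]$.

For $0<t<1$, choose $c\in C$ over $t$ such that $\gamma_c$ is a leaf, and set $\ell_t=\gamma_c$. This is possible: one of any two facing edges is a leaf, and if $c$ belongs to no chain, then $\gamma_c$ is accumulated on both sides and is not a root. Items 1 and 3 are clear, and $\Psi(\cdot,t)$ is injective because $\pi$ is injective on $\ell_t$. Finally, if $\ell_t$ bounds a star, that star is one of the $\Delta_n$, and $\gamma_c(J)$ misses its center by item 2 of Lemma~\ref{l.ties}.
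\end{proof}

\subsection{Proof of Theorem~\ref{t.existence}}

\begin{proof}
A point $p\in D$ is the image of exactly one core, and there are three cases.
\begin{itemize}
\item The core is a point of a leaf bounding no star. This leaf has two free sides, and we set $k=2$.
\item The core is a segment joining two edges of a star. Each of them has one free side, and we set $k=2$.
\item The core is the center of a star with $k$ edges. Each of them has one free side.
\end{itemize}
Apply Lemma~\ref{l.halfbox} to these $k$ free sides, with short segments $I$ around the points of the core. Choose and parametrize these segments so that $\pi$ identifies them as in the $k$-prong model. The $k$ maps $\Psi$ then glue into a continuous map from the model to $D$, sending the origin to $p$.

By item 3 of the lemma, each leaf $\ell_t$ with $t>0$ is separated, by some leaf of $L$, from every other leaf used in these $k$ maps. Leaves so separated are not edges of a common star, so their images lie in different members of $\FF$. Our map is therefore injective, and it is a chart by invariance of domain. In this chart the members of $\FF$ trace out exactly the leaves of the model. Hence $\FF$ is a foliation with prong singularities. All its separatrices reach $S^1$, so it is a $pA$-foliation, and its lines are the $\pi(\ell)$.

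The line $\pi(\ell)$ converges to the endpoints of $\ell$, which gives items 1 and 2 of Definition~\ref{d.adapted}. For item 3, let $O$ be an open arc. If some leaf $\ell$ has both endpoints in $O$, then one side of $\pi(\ell)$ contains uncountably many leaves of $\FF$, all ending in $O$. If not, then by density every point of $O$ is an endpoint of a chord of $\Lb$. Only countably many of these chords are roots, and the others are leaves. Thus $\FF$ is adapted.
\end{proof}

\section{Foliations with the same end pre-lamination}

The following statement completes the proof of Theorem~\ref{t.B}.

\begin{theorem}\label{t.uniqueness}
Let $\FF,\FF'$ be adapted $pA$-foliations with $L_\FF=L_{\FF'}$. There is a homeomorphism of $\Db$, equal to the identity on $S^1$, which sends $\FF$ to $\FF'$.
\end{theorem}

We call \emph{strand} a non-singular leaf or a separatrix (without its singular point). By Proposition~\ref{p.necessary}, non-singular leaves correspond to the chords of $L_\FF$ bounding no star, and separatrices to the pairs of adjacent edges of stars. This gives a bijection $f\mapsto f'$ between the strands of $\FF$ and those of $\FF'$. Corresponding strands have the same limits on $S^1$, so an orientation of $f$ determines one of $f'$.

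\subsection{Matching flow boxes}

A \emph{box} is a compact flow box without singular points, with coordinates $(x,t)\in[-1,1]^2$ and horizontal leaves, such that the leaves at heights $\pm1$ are non-singular. These two leaves have no common limit, since all the leaves crossing the box would share it. So they bound in $\Db$ a closed disc $V$, which meets $S^1$ along two disjoint arcs. The complement of the box in $V$ has a left and a right component, and each contains one of these arcs.

A box $B$ of $\FF$ and a box $B'$ of $\FF'$ \emph{match} if their strands at each height correspond, and if they have the same left arc. Every strand has a limit on $S^1$, so the orientations given by increasing $x$ then correspond as well.

\begin{lemma}\label{l.match}
For any strand $f$ and any $p\in f$, $q\in f'$, there are matching boxes centered at $p$ and $q$.
\end{lemma}

\begin{proof}
Take flow boxes centered at $p$ and $q$. Each side of $f$ is a free side of a line containing $f$; let $\ell$ be the chord of that line. Let $\sigma$ be the vertical segment issued from $p$ on this side, and $\sigma'$ the one issued from $q$ on the corresponding side. By Lemma~\ref{l.transversal}, some chord beyond $\ell^+$ comes both from a line meeting $\sigma$ and from a line meeting $\sigma'$. Let $g$ be a non-singular leaf crossing $\sigma$ before the first of these lines. Then $g'$ crosses $\sigma'$, by Lemma~\ref{l.dictionary}. Cut the boxes along $g$ and $g'$.

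By Lemma~\ref{l.dictionary} again, the lines through interior points of $\sigma$ are exactly those whose chords separate $\ell$ from $\ell_g$, and they occur in the order of their chords. The same holds for $\sigma'$. So the correspondence of strands induces an increasing bijection from $\sigma$ to $\sigma'$, which is a homeomorphism. Use it to match the heights, on each side of $f$, and replace $x$ by $-x$ in the second box if necessary.
\end{proof}

\subsection{A length along the leaves}

Let $B$ be a box of $\FF$. We extend $x$ continuously to $V\cap D$, by $-1$ on the left component and by $1$ on the right one. For each height $s$ carrying a non-singular leaf, let $U_s\subset D$ be the upper side of that leaf. Such heights are dense, and for $s<s'$ the closure of $U_{s'}$ in $D$ lies in $U_s$. As in Urysohn's lemma,
\[
t(p)=\sup\{s: p\in U_s\}\qquad(\sup\emptyset=-1)
\]
is a continuous extension of $t$ to $D$. It is constant on leaves, and equal to $\pm1$ outside $V$. Hence the function
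\[
u=(1-t^2)\,x\ \text{ on }V\cap D,\qquad u=0\ \text{ elsewhere},
\]
is continuous on $D$ and bounded by $1$. For an oriented strand $f$, we set $\epsilon(f)=\pm1$ if $f$ crosses the interior of $B$ in the direction of $\pm x$, and $\epsilon(f)=0$ if $f$ misses the interior of $B$.

\begin{lemma}\label{l.u}
Let $B,B'$ be matching boxes, with functions $u,u'$, and let $f$ be an oriented strand.
\begin{enumerate}
\item If $\epsilon(f)\neq0$, then $\epsilon(f)u$ on $f$ and $\epsilon(f)u'$ on $f'$ are non-decreasing, strictly increasing inside the boxes, and both go from $-(1-t(f)^2)$ to $1-t(f)^2$.
\item If $\epsilon(f)=0$, then $u$ on $f$ and $u'$ on $f'$ are equal to the same constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds because $f$ and $f'$ cross their boxes once, at the same height and in the same direction. For item 2, whether $f$ lies in $U_s$ can be read on the chords, by Lemma~\ref{l.dictionary}. So the extended heights of $f$ and $f'$ are equal. If they are $\pm1$, both constants vanish. Otherwise $f$ lies in the left or in the right component, according to which of the two arcs contains its limits. The same is true of $f'$, which has the same limits.
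\end{proof}

By Lemma~\ref{l.match}, there is a sequence of matching boxes $(B_i,B_i')$ such that the interiors of the $B_i$ cover $D\setminus\Sing(\FF)$ and those of the $B_i'$ cover $D\setminus\Sing(\FF')$. For each oriented strand $f$, we define
\[
\varphi_f=\sum_i2^{-i}\epsilon_i(f)\,u_i\quad\text{on }f,
\qquad
\varphi'_f=\sum_i2^{-i}\epsilon_i(f)\,u'_i\quad\text{on }f'.
\]
These functions are continuous and strictly increasing. By item 1 of Lemma~\ref{l.u}, they are homeomorphisms onto the \emph{same} interval $]-r,r[$, where $r=\sum_{\epsilon_i(f)\neq0}2^{-i}(1-t_i(f)^2)$.

\subsection{Proof of Theorem~\ref{t.uniqueness}}

\begin{proof}
Define $h=(\varphi'_f)^{-1}\circ\varphi_f$ on each strand $f$. This does not depend on the orientation of $f$. We obtain a bijection from $D\setminus\Sing(\FF)$ to $D\setminus\Sing(\FF')$, which sends each oriented strand $f$ to $f'$. The construction is symmetric, so what we prove below for $h$ also holds for $h^{-1}$.

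\emph{Continuity at regular points.} Let $p_n\to p\in f$, and take matching boxes $B,B'$ centered at $p$ and $h(p)$. Orient $f$, and the strands $f_n$ through the $p_n$, by the coordinate $x$ of $B$. Fix a point $q$ on the central horizontal segment of $B'$. Let $q_n\in f'_n$ be the point of $B'$ with the abscissa of $q$ and the height of $p_n$, so that $q_n\to q$. We claim that
\[
\varphi'_{f_n}(q_n)-\varphi_{f_n}(p_n)=\sum_i2^{-i}\epsilon_i(f_n)\big(u_i'(q_n)-u_i(p_n)\big)
\]
converges to $\varphi'_f(q)-\varphi_f(p)$. It is enough to check this term by term. If $\epsilon_i(f)\neq0$, then $\epsilon_i(f_n)=\epsilon_i(f)$ for large $n$, since $f_n$ follows the compact arc of $f$ from $p$ to the interior of $B_i$. If $\epsilon_i(f)=0$, then $u_i'(q_n)-u_i(p_n)$ tends to $u_i'(q)-u_i(p)$, which vanishes by item 2 of Lemma~\ref{l.u}. This proves the claim.

Apply the claim to points $q^-$ and $q^+$ just before and just after $h(p)$. The two limits are respectively negative and positive. So for large $n$, the point $h(p_n)$ lies on the horizontal segment between $q_n^-$ and $q_n^+$. Hence $h(p_n)\to h(p)$.

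\emph{Singular points.} Let $z$ and $z'$ be singular points of $\FF$ and $\FF'$ with the same star. The cluster set of $h$ at $z$ is connected, being a decreasing intersection of continua of $\Db$. It lies in $S^1\cup\Sing(\FF')$, since $h$ is a homeomorphism between the sets of regular points. Following a separatrix shows that it contains $z'$, which is isolated in $S^1\cup\Sing(\FF')$. So it is reduced to $z'$, and $h$ extends to a homeomorphism of $D$.

\emph{The circle.} Let $\xi\in S^1$. Choose two disjoint rays, contained in leaves of $\FF$, whose limits bound a small open arc $O\ni\xi$. Join them into a properly embedded curve $\Gamma$. The curve $h(\Gamma)$ has the same limits as $\Gamma$. The side of $\Gamma$ bordering $O$ is sent to the side of $h(\Gamma)$ bordering $O$, as one sees on a ray of $\FF$ ending in $O$. Since $h$ is proper, its cluster set at $\xi$ lies in $S^1$, hence in the closure of $O$. As $O$ is arbitrarily small, $h$ extends continuously by the identity on $S^1$.
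\end{proof}

\begin{remark}
The result can be stated, as in \cite{BM25}, for foliations of an abstract plane: every homeomorphism between two circles at infinity which matches the end pre-laminations is induced by a conjugacy of the foliations. To see this, extend the homeomorphism radially to the discs and apply Theorem~\ref{t.uniqueness}.
\end{remark}

\end{document}
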